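\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[square,numbers,sort]{natbib}
\usepackage{hyperref}

\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\umax}{u_{\max}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Simple Proof of Proportionality with Additive Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider PropRank, Skowron's extension of the Phragm\'en sequential rule to
additive utilities and general feasibility constraints. Its main guarantee is
that in participatory budgeting every $\alpha$-cohesive group of voters obtains
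an average utility of at least $(\alpha-\umax)/2$. We give a short,
self-contained proof, valid for all values of the parameter of the rule. The
proof compares the age of the money that a group spends with the age it would
have if the group kept a joint account. It yields one inequality, from which the
guarantees for budgets, for matroids, for arbitrary constraints and for rankings
each follow in a paragraph.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider elections in which voters assign numerical utilities to candidates,
and a feasible set of candidates has to be chosen. A natural test of fairness is
the \emph{proportionality degree}: if a group agrees on candidates of total value
$\alpha$ and is large enough to be entitled to them, how high is its average
utility? \citet{source} introduced the rule PropRank for this setting, and showed
that under a budget constraint the answer is at least $(\alpha-\umax)/2$, where
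$\umax$ is the largest utility of a single candidate. That paper also gives
companion bounds for arbitrary and for matroid constraints
\cite[Theorems~4--6]{source}.

In this paper we give a simpler proof of all three theorems. It uses no earlier
result about the rule, and for arbitrary constraints it gives a slightly better
additive term.

\subsection*{Proofs Based on Potential Functions}

With approval utilities PropRank is the Phragm\'en sequential
rule~\cite{phragmen}. Its proportionality degree in committee elections was
determined by \citet{degree}, who used the variance of the voters' balances as a
potential function. \citet{dynamic} adapted this method to dynamic rankings.
\citet{general} extended the guarantee to matroids, and \citet{pbdegree} studied
the rule in approval-based participatory budgeting.

For PropRank, the only proof we know of is the original one~\cite{source}. It
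splits each purchase into individual payments and computes how each of them
changes the potential. The changes are weighted using auxiliary scaling factors
and a comparison candidate that varies from round to round. The resulting
utility-per-money rates are assembled into a concave piecewise linear function,
and this function is analysed separately for each type of constraints.

\subsection*{An Argument Based on the Age of Money}

Two observations replace these steps. The first concerns the age of money. Let
each voter spend her oldest money first. The spending limits of PropRank then say
that the utility she gets per unit of money is at least inversely proportional to
the mean age of the money she pays with. So we need to show that a group pays
with young money. If the group kept a joint account, no money would be older than
the average balance. With separate accounts the money spent is, in total, younger
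still, because the joint account always uses the oldest money there is.

The second observation is that one rate is enough. We fix the best ratio $r$ of
utility to cost among the group's agreed candidates that were \emph{not}
selected. All agreed candidates with a better ratio were selected, and we simply
count their surplus over $r$, whoever paid for them and whenever they were
bought.

Both observations have antecedents. Relating waiting times to the amount waiting
is standard in queueing theory~\cite{little}. The gap between the two sides of
our joint-account comparison is exactly half of the potential of \citet{degree},
so the comparison explains that potential while sparing us from tracking it. A
threshold with surpluses is the dual view of the fractional knapsack
problem~\cite{dantzig}, and \citet{robust} also takes the best unselected
candidate as a threshold when deriving extended justified representation from a
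stronger axiom. Lemma~\ref{lem:scaling} is Lemma~1 of~\cite{source}, which we
prove again, and the exchange step in Theorem~\ref{thm:matroid} follows
\cite{source,general}.

\section{The Model}

An \emph{election} has a set $N$ of $n$ voters and a finite set $C$ of
candidates. Candidate $c$ has a cost $\cost(c)>0$ and gives voter $i$ a utility
$u_i(c)\geq 0$, which is positive for at least one voter. The largest of these
utilities is $\umax$. For a nonempty group $S\subseteq N$ we write
\begin{align*}
s=|S|,\qquad \gamma=\frac{s}{n},\qquad a_S(c)=\min_{i\in S}u_i(c),\qquad
\bar u(c)=\frac1s\sum_{i\in S}u_i(c),
\end{align*}
and we shorten $a_S$ to $a$ when the group is fixed. All functions of candidates
are extended to sets by summation.

\subsection{Feasibility Constraints}

The \emph{feasible} sets form a nonempty family $\F\subseteq 2^C$ that is closed
under taking subsets. Under \emph{participatory budgeting constraints}, $\F$
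consists of the sets of cost at most a budget $b$. Under \emph{matroid
constraints}, whenever $Q,Z\in\F$ and $|Q|<|Z|$, some element of $Z\setminus Q$
can be added to $Q$ without losing feasibility.

\subsection{Proportionality Axioms}

We use the notions of cohesiveness from~\cite{source}, which build on those of
\citet{mes} and \citet{general}. We assume $\alpha>0$, since otherwise all the
bounds below are trivial.

\begin{definition}[Cohesiveness under a budget]\label{def:pb}
A group $S$ is \emph{$\alpha$-cohesive} if some set $X\subseteq C$ has
$\cost(X)\leq\gamma b$ and $a(X)\geq\alpha$. \hfill$\lrcorner$
\end{definition}

\begin{definition}[Cohesiveness under general constraints]\label{def:general}
Let all costs be one, and let $\beta$ be a positive integer. Call a feasible set
$T$ \emph{small} if $T=\emptyset$ or $|T|<\beta(1-\gamma)/\gamma$. A group $S$ is
\emph{$(\alpha,\beta)$-cohesive} if for every small $T$ there is a set $X$ with
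$X\cup T\in\F$, $|X|\leq\beta$ and $a(X)\geq\alpha$. It is \emph{strongly}
$(\alpha,\beta)$-cohesive if $X$ can always be chosen to consist of exactly
$\beta$ candidates $c$ with $a(c)\geq\alpha/\beta$. \hfill$\lrcorner$
\end{definition}

Definition~\ref{def:general} spells out two conventions. Unit costs are assumed
in~\cite{source} explicitly for matroids, and tacitly in the proof for arbitrary
constraints.\footnote{The assumption is needed there. Let any ten candidates be
feasible, let voter 1 approve five candidates of cost 11, and let voter 2 approve
ten others of cost 1. Voter 1 meets the condition with $\alpha=\beta=5$, yet
PropRank selects nothing that she approves.} Declaring $\emptyset$ small matters
only for $S=N$, which would otherwise be vacuously cohesive for every $\alpha$.

\section{The PropRank Rule}

We first recall the rule, in the continuous-time form that is analysed
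in~\cite{source}, and then prove its guarantees.

\subsection{General Scheme}

Fix a parameter $\kappa\in[0,1]$. Each voter $i$ has a balance $p_i$, which starts
at zero and grows by one unit of money per unit of time. She also has a
\emph{scaling factor} $\lambda_i$, defined below. A candidate is \emph{available}
if it has not been bought and adding it to the bought candidates gives a feasible
set. The \emph{cap} of voter $i$ for candidate $c$ is zero if $u_i(c)=0$, and
otherwise it is
\begin{align*}
\mathrm{cap}_i(c)=p_i\,u_i(c)\left(\frac{2\kappa}{u_i(c)+M}+\frac{1-\kappa}{M}\right),
\qquad\text{where } M=\max\big(\lambda_i,u_i(c)\big).
\end{align*}
Since $M\geq u_i(c)$ and $M\geq\lambda_i$, for $u_i(c)>0$ we have
$\mathrm{cap}_i(c)\leq p_i$ and
\begin{align}\label{eq:cap}
\frac{p_i\,u_i(c)}{M}\;\leq\;\mathrm{cap}_i(c)\;\leq\;
\frac{2p_i\,u_i(c)}{u_i(c)+\lambda_i}.
\end{align}

As soon as the caps for some available candidate add up to at least its cost, a
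\emph{round} takes place. One such candidate is bought, with payments that respect
the caps and sum to its cost. Several rounds may take place at the same time.
PropRank chooses the candidate and the payments as in the method of equal
shares~\cite{mes}, but this choice plays no role in our proof. The rule stops when
no candidate is available, and returns the set $W$ of bought candidates. A
\emph{prefix} of $W$ is the set bought in the first $q$ rounds, for some
$q\geq0$.

\subsection{Scaling Factors}

The scaling factor $\lambda_i$ is the largest value that the expression
\begin{align}\label{eq:scaling}
\frac{a_S(c)}{\cost(c)}\sum_{j\in S}p_j
\end{align}
has taken so far, over all groups $S\ni i$ and all candidates $c$ available at the
moment of evaluation. In~\cite{source} it is described as the maximum of the
current value and of a global factor stored at each purchase. The two
descriptions agree, because \eqref{eq:scaling} does not decrease between
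purchases.

\begin{lemma}\label{lem:scaling}
No scaling factor ever exceeds $\umax$.
\end{lemma}
\begin{proof}
A purchase only lowers balances and removes candidates, so $\max_i\lambda_i$ is a
continuous function of time, and it starts at zero. Suppose that it exceeds
$\umax$. As there are finitely many purchases, it reaches some value $L>\umax$ for
the first time at a moment with no purchase. At this moment \eqref{eq:scaling}
equals $L$ for some group $S$ and some available $c$, and $M\leq L$ for every
voter. By \eqref{eq:cap}, the caps for $c$ add up to at least
$\sum_{j\in S}p_j\,a_S(c)/L=\cost(c)$. So a purchase does take place, a
contradiction.
\end{proof}

In particular, an available candidate cannot wait forever, and the rule
terminates.

\subsection{Proportionality Degree of PropRank}

Fix a group $S$. In round $k$, let $c_k$ be the candidate bought, $t_k$ the time,
and $x_k$ the total payment of $S$. Let $H_k$ be the highest average balance that
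the members of $S$ have had up to this round. Then $0<H_1\leq H_2\leq\dots$.

Think of each voter as spending her oldest money first. A voter with balance $p$
then holds the money she earned in the last $p$ units of time. If she pays $x$,
this money has \emph{mean age} $p-x/2$ and \emph{total age} $x(p-x/2)$. Let $A_k$
be the total age of the money paid by $S$ in round $k$. Our first estimate says
that, on average, this money is no older than $H_k$.

\begin{lemma}\label{lem:age}
For every round $q$ we have $\sum_{k\leq q}A_k/H_k\leq\sum_{k\leq q}x_k$.
\end{lemma}
\begin{proof}
Imagine that $S$ collects its income in a joint account and pays $x_1,x_2,\dots$
from it in the same rounds, oldest money first. This account earns at rate $s$
and holds at most $sH_k$ before round $k$, so none of its money is older than
$H_k$. Hence the total age $B_k$ of its $k$-th payment is at most $x_kH_k$.

Age is the time of spending minus the time of earning. Suppose that voter $i$
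spends $y_i$ in the first $\ell$ rounds, and let $Y=\sum_{i\in S}y_i$. She uses the
money she earned during $[0,y_i]$, while the joint account uses the earliest money
possible, namely all that $S$ earned during $[0,Y/s]$. Therefore
\begin{align*}
\sum_{k\leq\ell}A_k=\sum_{k\leq\ell}t_kx_k-\sum_{i\in S}\frac{y_i^2}{2}
\;\leq\;\sum_{k\leq\ell}t_kx_k-\frac{Y^2}{2s}=\sum_{k\leq\ell}B_k
\;\leq\;\sum_{k\leq\ell}x_kH_k .
\end{align*}
Thus the numbers $x_kH_k-A_k$ have nonnegative partial sums. The weights $1/H_k$
are positive and nonincreasing, so summation by parts gives
$\sum_{k\leq q}(x_kH_k-A_k)/H_k\geq0$.
\end{proof}

Next we turn age into utility. Given a \emph{rate} $r\geq0$, call a candidate $c$
\emph{good} if $a(c)\geq r\cdot\cost(c)$, and define its \emph{surplus} as
\begin{align*}
\sigma(c)=\max\big(0,\;a(c)-r\cdot\cost(c)\big).
\end{align*}

\begin{lemma}\label{lem:main}
Let $Q=\{c_1,\dots,c_q\}$ be a prefix of $W$, and suppose that a good candidate is
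available just before each of the first $q$ rounds. Then every set $V\supseteq Q$
satisfies
\begin{align*}
2\bar u(V)\;\geq\;2\sigma(V)+\gamma r\cdot\cost(Q)-(1-\gamma)\umax .
\end{align*}
\end{lemma}
\begin{proof}
Every candidate has $\bar u(c)\geq\sigma(c)$, so we may assume that
$V=Q\neq\emptyset$. Consider a round $k\leq q$. A good candidate has been available
before each round so far, so \eqref{eq:scaling} gives $\lambda_i\geq rsH_k$ for all
$i\in S$. Suppose that $i$ pays $x>0$, with money of mean age $h=p_i-x/2>0$. The
upper bound in \eqref{eq:cap} rearranges to $\lambda_ix\leq2h\,u_i(c_k)$. Using
$1/z\geq2-z$ for $z>0$, we get
\begin{align*}
u_i(c_k)\;\geq\;\frac{rsx}{2}\cdot\frac{H_k}{h}\;\geq\;rs\left(x-\frac{xh}{2H_k}\right).
\end{align*}
We claim that
\begin{align}\label{eq:round}
\bar u(c_k)\;\geq\;\sigma(c_k)+r\left(x_k-\frac{A_k}{2H_k}\right).
\end{align}
If $\sigma(c_k)=0$, this follows by averaging the previous inequality over $S$.
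Otherwise it holds because
$\bar u(c_k)\geq a(c_k)=\sigma(c_k)+r\cdot\cost(c_k)\geq\sigma(c_k)+rx_k$. Summing
\eqref{eq:round} over $k\leq q$ and applying Lemma~\ref{lem:age} gives
$2\bar u(Q)\geq2\sigma(Q)+rY$, where $Y=\sum_{k\leq q}x_k$.

It remains to bound $Y$. Let $P$ be the money left to $S$ after round $q$. By
Lemma~\ref{lem:scaling} we have $rP\leq rsH_q\leq\umax$. The voters together have
earned $nt_q\geq\cost(Q)+P$, and $S$ has earned a $\gamma$ fraction of this. Hence
\begin{align*}
rY=r(\gamma nt_q-P)\;\geq\;\gamma r\cdot\cost(Q)-(1-\gamma)rP
\;\geq\;\gamma r\cdot\cost(Q)-(1-\gamma)\umax .\tag*{\qedhere}
\end{align*}
\end{proof}

Each theorem now comes down to a choice of $r$ and $Q$. All of them hold for every
$\kappa\in[0,1]$. We begin with the main one, Theorem~4 of~\cite{source}.

\begin{theorem}\label{thm:pb}
Under participatory budgeting constraints, every $\alpha$-cohesive group has
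$\bar u(W)\geq(\alpha-\umax)/2$.
\end{theorem}
\begin{proof}
Take $X$ as in Definition~\ref{def:pb}. If $X\subseteq W$, then
$\bar u(W)\geq\alpha$. Otherwise, choose $d\in X\setminus W$ with the largest ratio
$a(d)/\cost(d)$, and let $r$ be this ratio. No candidate in $X\setminus W$ has a
positive surplus, so
\begin{align}\label{eq:surplus}
\sigma(W)\;\geq\;\sigma(X)\;\geq\;\alpha-r\cdot\cost(X).
\end{align}
Candidate $d$ is good. It is available at the start and not at the end, so there is
a shortest prefix $Q$ with $\cost(Q)>b-\cost(d)$, and $d$ is available before each
round of $Q$. Since $\gamma b\geq\cost(X)$ and $r\cdot\cost(d)=a(d)\leq\umax$,
\begin{align}\label{eq:budget}
\gamma r\cdot\cost(Q)\;\geq\;r\cdot\cost(X)-\gamma\umax .
\end{align}
Lemma~\ref{lem:main}, together with $2\sigma(W)\geq\sigma(W)$, \eqref{eq:surplus}
and \eqref{eq:budget}, gives $2\bar u(W)\geq\alpha-\umax$.
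\end{proof}

With $\F=2^C$ the rule buys all candidates, and the order of the purchases is a
ranking. The same proof shows that this ranking is proportional.

\begin{corollary}
Let $\F=2^C$, and let $Q$ be a nonempty prefix. Every group that is
$\alpha$-cohesive for the budget $b=\cost(Q)$ has $\bar u(Q)\geq(\alpha-\umax)/2$.
\end{corollary}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:pb} with $Q$ in place of $W$, and apply
Lemma~\ref{lem:main} to $V=Q$. Candidate $d\in X\setminus Q$ is available before
each round of $Q$, and \eqref{eq:budget} holds because
$\gamma\cdot\cost(Q)\geq\cost(X)$.
\end{proof}

We turn to arbitrary constraints. The next bound implies the bound
$\big((1-\gamma)\alpha-\umax\big)/2$ of \cite[Theorem~5]{source}.

\begin{theorem}\label{thm:general}
Under arbitrary feasibility constraints, every $(\alpha,\beta)$-cohesive group has
$\bar u(W)\geq(1-\gamma)(\alpha-\umax)/2$.
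\end{theorem}
\begin{proof}
We may assume that $\gamma<1$. Let $T$ be the longest small prefix of $W$, and take
$X$ for this $T$ as in Definition~\ref{def:general}. If $X\subseteq W$, then
$\bar u(W)\geq\alpha$. Otherwise, choose $d\in X\setminus W$ with the largest value
$a(d)$, and let $r=a(d)$. As in \eqref{eq:surplus}, we have
$\sigma(W)\geq\alpha-r\beta$, and so $2\sigma(W)\geq(1-\gamma)(\alpha-r\beta)$.

Since $T\cup\{d\}$ is feasible, $d$ is still available once $T$ has been bought,
and another round follows. Let $Q$ be $T$ together with the candidate bought in
that round. Then $Q$ is not small, so $\gamma r|Q|\geq(1-\gamma)r\beta$.
Lemma~\ref{lem:main} gives $2\bar u(W)\geq(1-\gamma)(\alpha-\umax)$.
\end{proof}

Finally, we obtain Theorem~6 of~\cite{source}.

\begin{theorem}\label{thm:matroid}
Under matroid constraints, every strongly $(\alpha,\beta)$-cohesive group has
$\bar u(W)\geq(\alpha-\umax)/2$.
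\end{theorem}
\begin{proof}
Let $r=\alpha/\beta$. Cohesiveness applied to $T=\emptyset$ shows that a good
candidate exists, so $r\leq\umax$. Let $Q$ be the shortest prefix after which no
good candidate is available. We may assume that $Q$ has at most $\beta-1$ good
candidates, since otherwise $\bar u(W)\geq\alpha$.

Suppose that $|Q|<\beta/\gamma-1$. Remove $\min(\beta-1,|Q|)$ candidates from $Q$,
including all the good ones. The remaining set $T$ is small, so there is a set $X$
of $\beta$ good candidates with $X\cup T\in\F$. As $X$ and $T$ are disjoint,
$|X\cup T|>|Q|$. By the matroid property some candidate of $X\setminus Q$ can be
added to $Q$, contrary to the choice of $Q$.

Thus $|Q|\geq\beta/\gamma-1$, and Lemma~\ref{lem:main} gives
$2\bar u(W)\geq\alpha-\gamma r-(1-\gamma)\umax\geq\alpha-\umax$.
\end{proof}

\section{Conclusion}

We have derived the three proportionality degree guarantees of PropRank from a
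single inequality, Lemma~\ref{lem:main}. The feasibility constraints enter only
afterwards, through the question of how long a good candidate stays available.

The proof also shows what each part of the rule is for. The lower bound on the
caps limits the money left unspent, and the upper bound converts the age of money
into utility. Because the scaling factors remember their past values, we can
compare them with the nondecreasing sequence $H_k$. Nothing else was used, so the
guarantees hold for every way of choosing among the affordable candidates and of
splitting their costs within the caps.

\end{document}
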